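# Radford's formula and the sharp bound for the order of the antipode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radford's formula for S⁴ implies that the antipode of an n-dimensional Hopf algebra has order at most 4n. We prove that in characteristic zero the order is at most n/2 for n ≥ 4, except for the Taft algebras of dimensions 4 and 9. This bound is attained for every n ≡ 8 (mod 16). We also extend the Kadison–Stolin form of Radford's formula to Hopf algebras of infinite rank over commutative rings. Finally, we answer a question of Brown and Zhang in the negative.

## 1. Known results and new results

We write Δh = h₁⊗h₂, f⇀h = h₁f(h₂) and h↼f = f(h₁)h₂. Radford [Ra1] proved that a finite-dimensional Hopf algebra H satisfies

$$S^4(h)=g^{-1}(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})\,g, \tag{1}$$

where g ∈ H and α ∈ H\* are the distinguished group-like elements. The main theorem of Kadison and Stolin [KS] is (1) for finitely generated projective Hopf algebras over a commutative ring. Their application is the bound of four times the rank for the order of S.

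The best results that I know are the following.

* **The formula.** It extends to finite tensor categories [ENO] and to co-Frobenius Hopf algebras [BBT]. Brown and Zhang [BZ] proved it for noetherian AS-Gorenstein Hopf algebras, with an unidentified unit in place of g. Wu and Zhu [WZ] recently obtained a group-like g for left AS-Gorenstein Hopf algebras of dimension d over a field. They assume that the trivial module is of type FP_d or that the coradical is coreflexive.
* **The order in finite dimension.** Formula (1) and the Nichols–Zoeller theorem [NZ] give ord(S) | 4 dim H. I know of no better general bound. Better bounds exist for special classes, such as semisimple Hopf algebras [LR] and those whose coradical is a subalgebra [LL].
* **The order in infinite dimension.** Brown and Zhang [BZ, Question 6.2] asked whether every affine noetherian PI Hopf algebra has an antipode of finite order. Partial positive answers are in [WZ].

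We prove three theorems.

**Theorem 1.** Let H be a Hopf algebra over a commutative ring R, projective of any rank as an R-module. Suppose that for some d ≥ 0 the trivial right module R is of type FP_d and Ext^d_H(R,H) is an invertible R-module. Then (1) holds for a group-like g ∈ H and a character α: H → R. In particular, S is bijective.

The case of finite rank and d = 0 is the theorem of [KS]. Theorem 1 also contains the FP_d case of [WZ], applied to the opposite and co-opposite Hopf algebra. It needs no base field, no finite injective dimension, and no vanishing of other Ext groups. It does not cover their coreflexive case. As in [WZ], the proof makes Ext a twisted Yetter–Drinfeld module.

Our main result is the sharp form of the order bound.

**Theorem 2.** Let H be a Hopf algebra that is projective of finite rank n ≥ 4 over an integral domain of characteristic zero. Then

$$\operatorname{ord}(S)\le n/2,$$

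unless H becomes a Taft algebra of dimension 4 or 9 over an algebraic closure of the fraction field. In those cases ord(S) is 4 and 6, respectively.

**Theorem 3.** Let 𝕜 be a field of characteristic ≠ 2 containing √−1.

1. For every odd N there is a Hopf algebra over 𝕜 of dimension 8N with ord(S) = 4N.
2. There is an affine noetherian Hopf algebra over 𝕜, finite over its centre, whose antipode has infinite order.

Thus Theorem 2 improves the known bound by a factor of 8, and the constant 1/2 is optimal. Part 2 answers the Brown–Zhang question negatively. I do not prove a bound in positive characteristic.

The algebras in Theorem 3 appear to belong to the families of [WLD] and [NW], and I do not claim that they are new. What matters here is the order of their antipodes, and we verify everything directly.

## 2. Proof of Theorem 1

Let B_j = H^{⊗(j+1)} be the bar resolution of the right module R, with H acting on the last factor. It is a projective resolution. Following [Bi], give it the coaction

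$$a^0\otimes\cdots\otimes a^j\longmapsto (a^0_2\otimes\cdots\otimes a^j_2)\otimes S(a^0_1\cdots a^j_1)\,a^0_3\cdots a^j_3,$$

written $p\mapsto p_{[0]}\otimes p_{[1]}$. The face maps are colinear, and

$$(ph)_{[0]}\otimes(ph)_{[1]}=p_{[0]}h_2\otimes S(h_1)p_{[1]}h_3 .$$

For an R-module V put C(V) = Hom_H(B_•, H⊗V). Given f ∈ C(V) and p ∈ B_•, write $f(p_{[0]})\otimes p_{[1]}=x\otimes v\otimes y$, with summation understood. Define

$$(\rho_V f)(p)=x_2\otimes x_3S(y)S^3(x_1)\otimes v .$$

Replacing p by ph gives

$$x_2h_3\otimes x_3h_4S(h_5)S(y)S^2(h_1)S^3(h_2)S^3(x_1)\otimes v=x_2h\otimes x_3S(y)S^3(x_1)\otimes v .$$

So ρ_V: C(V) → C(H⊗V) is a chain map, natural in V. It is counital. It is also coassociative: for f ∈ C(R), both ρ_Hρ_R f and (id⊗Δ)ρ_R f send p to

$$x_3\otimes x_4S(y_2)S^3(x_2)\otimes x_5S(y_1)S^3(x_1).$$

Put E = Ext^d_H(R,H). By FP_d, the functor Ext^d_H(R,−) commutes with direct sums. Hence H^d(C(V)) = E⊗V for every projective V, and ρ makes E a right H-comodule.

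Left multiplication on H makes E a left H-module, and the definition of ρ gives

$$\rho(ae)=a_2e_{[0]}\otimes a_3e_{[1]}S^3(a_1).$$

Since E is invertible, ae = χ(a)e and ρ(e) = e⊗g for a character χ and a group-like g. Therefore χ(a)g = χ(a₂)a₃gS³(a₁), and so

$$\chi(a_2)\,gS^4(a_1)=\chi(a_3)\,a_4\,g\,S^3(a_2)S^4(a_1)=\chi(a_1)\,a_2\,g .$$

This is (1) with α = χ⁻¹. ∎

In finite rank with d = 0, E is the invertible module of right integrals Λ, and α is the modular function. Here Λ₂⊗Λ₃S³(Λ₁) = Λ⊗g. Applying a left integral ψ ∈ H\* to the first factor gives ψ(Λ₁)Λ₂ = ψ(Λ)g. So g is the distinguished group-like element of [KS].

## 3. Theorem 2: preparations

Extending scalars, we work over an algebraically closed field 𝕜 of characteristic zero. We regard roots of unity as complex numbers. If H or H\* is semisimple, then S² = id by [LR]. So we assume that neither is semisimple.

Modules are left modules, and P(V) denotes the projective cover of V. Put

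* s = ord(S²) and M = lcm(ord g, ord α);
* P = P(𝕜) and d = dim P;
* d′ = the corresponding dimension for H\*.

Then d, d′ ≥ 2. Iterating (1) shows that

$$S^{4j}=\mathrm{id}\quad\text{whenever } g^j \text{ is central in } H \text{ and } \alpha^j \text{ is central in } H^*. \tag{2}$$

In particular s | 2M. Since ord(S) ≤ 2s, it suffices to show that **n < 4s forces H to be a Taft algebra of dimension 4 or 9.**

### Results used

**(F1)** [NZ] If K ⊂ H is a Hopf subalgebra, then H is free over K on both sides. Every one-sided coideal V with KV ⊂ V is free over K.

**(F2)** [Sk, §6] Let π: H → H̄ be a surjective Hopf map, and let A = {a : π(a₁)⊗a₂ = 1⊗a}. Then A is a right coideal subalgebra and a Frobenius algebra. H is free over A of rank dim H̄, and ker π = HA⁺ = A⁺H. No nonzero proper right ideal of A is a right coideal.

**(F3)** [Ra2] Let Λ ∈ H be a left integral and λ ∈ H\* a right integral, with λ(Λ) = 1. Then λ(S(Λ₂)Λ₁) = n. Moreover S² multiplies the integrals of H by α(g)^{±1}.

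**(F4)** [EGNO, §6.4] The socle of P is the character α⁻¹. For simple V, the socle of P(V) is soc(P)⊗V, up to a twist by a power of S².

**(F5)** [AN, Prop. 1.8] A nonsemisimple pointed Hopf algebra contains a group-like b and an element x with

Δx = x⊗1 + b⊗x, bx = qxb, xᵗ ∈ 𝕜(1−bᵗ),

where q is a root of unity of order t ≥ 2. The elements bʲxⁱ with 0 ≤ j < ord b and 0 ≤ i < t form a basis of a Hopf subalgebra.

**(F6)** (See [LL].) If H is pointed, then ord(S²) divides the exponent of G(H).

The use of orbit counts and vanishing traces on projective modules follows [EG, Ng].

### Frames

A *frame* is a pair of cyclic subgroups Γ ⊂ G(H) and Ξ ⊂ G(H\*) of coprime orders. Its *index* is n/(|Γ||Ξ|), which is an integer by (F1).

**Lemma 4.** The index of any frame is at least d.

*Proof.* The projective module H⊗_{𝕜Γ}𝕜 has dimension n/|Γ|. Each δ ∈ Ξ is trivial on Γ. So this module contains the |Ξ| distinct summands P(δ) = δ⊗P. ∎

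**From now until the end of §5, assume n < 4s.** Fix a frame with Γ ⊂ ⟨g⟩, Ξ ⊂ ⟨α⟩ and |Γ||Ξ| = M. Since s ≤ 2M, its index satisfies

$$m=n/M\le 7 .$$

This setting is symmetric in H and H\*.

Let H̄\* ⊂ H\* be the Hopf subalgebra generated by the matrix coefficients of P. Let π: H → H̄ be the dual surjection, and let A be as in (F2). Put

Γ₀ = Γ ∩ A and u = dim A/|Γ₀|.

The number u is an integer by (F1). By (F4), α ∈ H̄\*. So (πΓ, Ξ) is a frame of H̄ of index m/u. Since P is also the projective cover of 𝕜 over H̄, Lemma 4 gives

$$2\le d\le m/u,\qquad\text{and hence } u\le 3. \tag{3}$$

Dually, let H° ⊂ H be the Hopf subalgebra generated by the coefficients of the projective cover of the trivial H\*-module. It contains g. Let Ξ₀ consist of the elements of Ξ that are trivial on H°.

**Lemma 5.** S² is the identity on A.

*Proof.* This is clear if u = 1, so let u ∈ {2,3}. The algebra A is S²-stable. Put ψ = S⁻²|_A and τ(a) = Tr(ψL_a), where L_a is left multiplication on A. Then τ∘S² = τ. We claim that

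$$\tau(a_1)a_2=\tau(a)1. \tag{4}$$

Let T = (t_ij) be the coefficient matrix of the right comodule A. As matrices over H,

$$L_{a_1}a_2=T L_a S(T),\qquad \psi T=S^2(T)\psi .$$

Taking traces and using Σ_l S²(t_lr)S(t_kl) = δ_kr gives (4).

By (4), τ vanishes on Γ₀∖{1}. So the idempotent e = |Γ₀|⁻¹ Σ_{x∈Γ₀} x satisfies

$$\tau(1)=|\Gamma_0|\,\tau(e),\qquad \tau(e)=\operatorname{Tr}(\psi|_{eA}),\qquad \dim eA=u .$$

It suffices to show that ψ is the identity on eA. Indeed, then Tr ψ = dim A, and ψ has finite order.

The A-module P is projective and is a sum of trivial modules. So the trivial A-module is projective. As A is Frobenius, this module forms a block, whose central idempotent e′ is fixed by S². Thus e′ and f = e − e′ are independent fixed vectors in eA. This settles u = 2.

If u = 3, then fA has a basis f, w with ψw = ξw for a root of unity ξ. So τ(e) = 2 + ξ ≠ 0.

The right ideal I = {a : τ(aA) = 0} is a right coideal, because (4) gives τ(a₁a′)a₂ = τ(aa′₁)S(a′₂). By (F2), I = 0. Hence τ(aa′) is a nondegenerate ψ-invariant form, and τ(1) is real. Therefore ξ = ±1.

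If ξ = −1, then τ(f) = 1 + ξ = 0, and τ(w) = 0 by invariance. This puts f in I, a contradiction. ∎

### A map that determines S²

Define c(h) = S²(h₁)S(h₂). Then

$$S^2(h)=c(h_1)h_2,\qquad c(hh')=S^2(h_1)\,c(h')\,S(h_2). \tag{5}$$

The map c commutes with Hopf automorphisms. Its transpose c\* is the corresponding map for H\*.

**Lemma 6.**

1. c(H) is a left coideal whose only group-like element is 1.
2. c(H) contains an injective hull of the trivial left comodule. This hull has dimension d′, and its coefficients generate H°.
3. c vanishes on ker π. Equivalently, c\*(H\*) ⊂ H̄\*.

*Proof.* (1) We have Δc(h) = S²(h₁)S(h₃)⊗c(h₂). The regular character χ of H satisfies

χ(c(h)) = χ(S(h₂)S²(h₁)) = nε(h) = nε(c(h)).

By (F1), χ vanishes on nontrivial group-like elements.

(2) By (F3), the element v = c(S⁻¹Λ) = S(Λ₂)Λ₁ satisfies v↼λ = n·1. So the right module map H\* → c(H), f ↦ v↼f, is nonzero on the trivial submodule 𝕜λ. It is therefore injective on an injective hull of 𝕜λ inside the self-injective algebra H\*. That hull is the linear dual of the projective cover of the trivial H\*-module.

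(3) For a ∈ A we have Δa ∈ A⊗H, so Lemma 5 gives c(a) = ε(a)1. By (5), c kills HA⁺. ∎

## 4. Theorem 2: the case d ≤ 3 or d′ ≤ 3

In this case we find an explicit formula for S² itself.

**Proposition 7.** If d ≤ 3 or d′ ≤ 3, then H is a Taft algebra of dimension 4 or 9.

*Proof.* By duality assume d ≤ 3.

*Step 1: the image of c.* The top and socle of P are one-dimensional, so all its composition factors are. Hence H̄\* is pointed.

By Lemma 6, the coideal c\*(H\*) ⊂ H̄\* has socle 𝕜ε and contains an injective hull of that socle. So rank c = d. Lemma 6(2) now gives d′ ≤ 3. The dual argument shows that d′ = d and that H° is pointed.

Choose b, x ∈ H° and q, t as in (F5), and let T = 𝕜⟨b,x⟩. Then S²x = q⁻¹x. By (5) and induction, c(xⁱ) ∈ 𝕜xⁱ and

$$c(x^{i+1})=(q^{-1}-q^i)\,x\,c(x^i).$$

So 1, x, …, x^{t−1} ∈ c(H), and t ≤ d.

If t = 2, every projective T-module has even dimension. Indeed, on each eigenspace of the central element b², the algebra T acts either through M₂(𝕜) or through an algebra isomorphic to Sweedler's. Applying this to P, we see that t = d in all cases.

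Thus c(H) has basis 1, …, x^{t−1}, and H° = T. Dually, c\*(H\*) has basis ε, y, …, y^{t−1}, where Δy = y⊗ε + γ⊗y as in (F5), and H̄\* = 𝕜⟨γ,y⟩. We can therefore write

$$c(h)=\sum_{0\le i,j<t}c_{ij}\,x^i\,y^j(h).$$

*Step 2: a formula for S².* Both x and y are eigenvectors of S² with eigenvalue different from 1. Hence γ(x) = 0, and y vanishes on group-like elements. It follows that yʲ(x) = 0 for j ≠ 1.

Since c(x) ≠ 0, we may normalize y(x) = 1. Then S²y = q⁻¹y. Applying y to bx = qxb gives γ(b) = q. Since c commutes with S², we have c_ij = 0 for i ≠ j.

Define operators on H by X(h) = xh and D(h) = h↼y. The values just found give DX = 1 + qXD. Put Z = 1 + (q−1)XD. Then ZX = qXZ, and by induction

$$X^jD^j=\prod_{i=0}^{j-1}\frac{q^{-i}Z-1}{q-1}. \tag{6}$$

By (5), S² = Σ c_jj XʲDʲ, which is a polynomial in Z of degree less than t. For 0 ≤ i < t we have Z(xⁱ) = qⁱxⁱ and S²(xⁱ) = q⁻ⁱxⁱ. These t values determine the polynomial. So on all of H,

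$$S^2=Z^{t-1}. \tag{7}$$

In particular Z has finite order.

*Step 3: the order of Z.* Let N₁ = ord(bᵗ) and N₂ = ord(γᵗ). Each of the N₂ eigenspaces of h ↦ h↼γᵗ has dimension n/N₂. Each is a right coideal stable under left multiplication by T, so it is free over T by (F1). Since dim T = t²N₁, we get

$$t^2N_1N_2\mid n. \tag{8}$$

Freeness also shows that every pair (ζ,ζ′) ∈ μ_{N₁}×μ_{N₂} is a joint eigenvalue of h ↦ bᵗh and h ↦ h↼γᵗ.

By (6), Zᵗ − 1 is a scalar multiple of XᵗDᵗ. By (F5), there is therefore a constant κ such that Zᵗ acts on the (ζ,ζ′)-eigenspace as

$$1-\kappa(1-\zeta)(1-\zeta'). \tag{9}$$

All the numbers (9) are roots of unity. There are three cases.

**Case (a): κ = 0, N₁ = 1 or N₂ = 1.** Then Zᵗ = 1, so s = t. From n < 4t and (8) we get n = t². So H = T is a Taft algebra.

**Case (b): κ ≠ 0, N₁ ≥ 3 and N₂ ≥ 2, or the same with N₁ and N₂ exchanged.** Fix ζ′ ≠ 1 and put β = κ(1−ζ′). The circle with centre 1−β and radius |β| meets the unit circle in at least three points. So β = 1.

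As this holds for every ζ′ ≠ 1, we get N₂ = 2, and (9) equals 1 or ζ. Hence s | tN₁. By (8), n ≥ 2t²N₁ ≥ 4s, a contradiction.

**Case (c): N₁ = N₂ = 2.** Since g ∈ ⟨b⟩ and α ∈ ⟨γ⟩, we have s ≤ 4t. Then n < 16t, and (8) forces n = 4t². Thus dim A = 2, and A = 𝕜⟨bᵗ⟩.

By (F2), the idempotent (1−bᵗ)/2 generates the same left and right ideal of H. So bᵗ is central. Dually, γᵗ is central. By (2), s ≤ 2t ≤ n/4, a contradiction. ∎

## 5. Theorem 2: the case d, d′ ≥ 4

We derive a contradiction. By Lemma 4, m ≥ 4, so s > n/4 ≥ M. Therefore

$$s=2M. \tag{10}$$

**Lemma 8.** H̄ = H and H° = H.

*Proof.* By (3), u = 1. So A = 𝕜Γ₀ is a normal Hopf subalgebra. Dually, 𝕜Ξ₀ is normal in H\*, and

H/H(H°)⁺ = (𝕜Ξ₀)\* = 𝕜F,

where F is the character group of Ξ₀. We must show that Γ₀ and Ξ₀ are trivial. If not, let p be the smallest prime dividing |Γ₀||Ξ₀|. By duality assume that p divides |Γ₀|.

For x ∈ Γ₀, conjugation by x is a Hopf automorphism that induces the identity on H̄. By Lemma 6(3) it fixes the coideal c(H) pointwise, and hence it fixes the coefficients of that coideal. By Lemma 6(2) it fixes H°. So the adjoint action of H on A factors through 𝕜F.

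With this action and the coaction Δ, A is a Yetter–Drinfeld module, that is, a module over the Drinfeld double D(H) = H\*·H. Here H\* acts through 𝕜G, where G is the character group of Γ₀.

Consider the Hopf quotient of D(H) that acts faithfully on the sum of all tensor powers of A. It is spanned by the group-like elements GF′, where F′ is the image of F. So it is the group algebra of a group Π = GF′ of order |G||F′|.

The Sylow p-subgroups of Π are cyclic, and p is the smallest prime dividing |Π|. By Burnside's normal complement theorem, Π has a linear character θ of order p. It is trivial on F′.

The counit of A is F′-invariant, and its G-translates span A\*. So A\* ≅ Ind_{F′}^Π 𝕜, and θ⁻¹ occurs in A. The G-eigenlines of A are spanned by the elements of Γ₀. Hence some x ∈ Γ₀ of order p is invariant under the adjoint action, and so is central in H. It follows that g^{M/p} is central.

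Suppose that α^{M/p} ≠ ε. Remove the Sylow p-subgroup from πΓ, and adjoin the Sylow p-subgroup of ⟨α⟩ to Ξ. This gives a frame of H̄ of index at most m/p < 4 ≤ d, contradicting Lemma 4.

So α^{M/p} = ε. Now (2) gives s ≤ 2M/p, contradicting (10). ∎

It now suffices to prove:

> **(∗)** Possibly after replacing H by H\*, all composition factors of P are one-dimensional.

Indeed, (∗) and Lemma 8 imply that H\* is pointed. Then (F6) gives n = d·|G(H\*)| ≥ 4s, the desired contradiction.

We need two lemmas. The first assertion of Lemma 9 is known [Ng, Lemma 1.4].

**Lemma 9.** Let V be a simple module over a finite-dimensional Hopf algebra K. Let δ be a character of order f with δ⊗V ≅ V. Then f divides dim V.

Suppose also that f = dim V and that S² is conjugation by a group-like ℓ with δ(ℓ) = 1. Then ℓ acts on V as a scalar.

*Proof.* Choose an isomorphism φ: δ⊗V → V, and scale it so that φᶠ = 1 in End V. Multiplication by δ on the coefficient coalgebra (End V)\* is dual to conjugation by φ. This action is free by (F1).

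Hence |tr φʲ|² = 0 for 0 < j < f. So the f eigenspaces of φ have equal dimensions.

For the second assertion, let K act on End V by k·η = k₁ηS(k₂). The functional η ↦ tr(ℓη) is invariant, while k·φʲ = δʲ(k)φʲ. So tr(ℓφʲ) = 0 for 0 < j < f. Since ℓ commutes with φ, it has the same trace on every eigenspace of φ. These eigenspaces are lines. ∎

We write + for the union of multisets.

**Lemma 10.** Let Σ = {1,ω} + Σ° be a multiset of at most 7 roots of unity with sum zero, invariant under ι: z ↦ ω/z. Suppose that Σ generates μ_{2M}, that e = ord ω divides M, and that M/e has two distinct prime factors. Then |Σ| ≥ 6, the multiset Σ° has no repetitions, and one of the following holds:

1. no product of two elements of Σ° lies in Σ°;
2. ω = 1 and Σ° = {−1, i, −i, ρ, ρ²}, where ρ has order 3.

*Proof.* We use the list of minimal vanishing sums of roots of unity in [PR, §3]. Those with at most 5 terms are the cosets of μ₂, μ₃ and μ₅. Those with at most 7 terms have distinct terms and lie in a coset of μ₇ or μ₃₀.

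If Σ is minimal, then M | 15 and e > 1, contrary to hypothesis. So Σ is a union of cosets, with sizes

(2,2), (2,3), (3,3), (2,5), (2,2,2) or (2,2,3).

A decomposition with given sizes is unique. This is clear when the sizes are equal. Otherwise the single coset of odd size r is determined by the sum of the r-th powers of the elements of Σ. Hence ι permutes the cosets.

*Suppose that every coset is ι-stable or contains one of the values 1, ω.* The squares of the elements of a coset of size r then lie in ⟨ω⟩μ_r. The squares of the elements of Σ generate μ_M, and M/e has two prime factors. So Σ must contain

* a pair {±ξ} with ξ² = −ω ∉ ⟨ω⟩, and
* a coset of odd size r with r ∤ e.

In particular e is prime to 2r. The two listed members 1 and ω therefore belong to two different parts of the decomposition, neither of which is {±ξ}.

So the sizes are (2,2,3). The triple is ι-stable and contains 1 or ω. Hence ω ∈ μ₃, and so ω = 1. This is alternative 2.

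*Otherwise*, two cosets are exchanged by ι and avoid the values 1 and ω. They are pairs, and the third coset contains both listed members 1 and ω. So e ∈ {2,3}, and for some η

$$\Sigma^\circ=\{\pm\eta,\pm\eta^{-1}\}\ \ (e=2),\qquad\text{or}\qquad \Sigma^\circ=\omega^2\{1,\pm\eta,\pm\eta^{-1}\}\ \ (e=3).$$

A repetition in Σ°, or a failure of alternative 1, would give ηʲ ∈ ±μ_e for some 1 ≤ j ≤ 3. Then 2M ≤ 6e, contradicting M/e ≥ 6. ∎

### Proof of (∗) when g or α has order M

By duality assume that α has order M. We use the identity

n = Σ_V dim V · dim P(V),

summed over the simple modules. The orbit of 𝕜 under tensoring with ⟨α⟩ contributes Md ≥ 4M.

Let V be a composition factor of P of dimension v ≥ 2. It is not projective, so dim P(V) ≥ 2v by (F4). By Lemma 9 its orbit has at least M/v members. So that orbit contributes at least 2vM ≥ 4M. This gives m ≥ 8, a contradiction.

### Proof of (∗) when neither g nor α has order M

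Form the Hopf algebra K = H ⋊ ⟨ℓ⟩, where ℓ is a group-like element of order s acting on H by S². In K, the map S² is conjugation by ℓ. For a K-module V, let Σ_V be the multiset of eigenvalues of ℓ on V.

If V is projective, then tr(ℓ|_V) = 0. Otherwise the invariant functional in Lemma 9 would split 𝕜 off the projective module End V.

*The spectrum of the projective cover.* Let P̃ be the projective cover of the trivial K-module. Since rad K = (rad H)K, its restriction to H is P.

With ℓ acting by S², H is a projective K-module. So P̃ is a summand of H on which ε is nonzero. This summand contains the right integrals of H, which form its socle. By (F3), ℓ acts on that socle by ω = α(g)^{±1}.

We check the hypotheses of Lemma 10 for Σ = Σ_P̃.

* Its sum is zero, and the top and socle contribute 1 and ω.
* It is ι-invariant, because P̃\* ≅ P̃⊗(soc P̃)⁻¹.
* If ℓʲ acts trivially on P̃, then S^{2j} fixes the coefficients of P. So S^{2j} = id by Lemma 8. By (10), Σ generates μ_{2M}.
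* The order e of ω divides both ord g and ord α. These are proper divisors of M with least common multiple M. So M/e has two distinct prime factors.

Lemma 10 therefore applies. In particular d ≥ 6, so m − d ≤ 1.

*An induced module.* Extend each δ ∈ Ξ to K by δ(ℓ) = 1. Let U be the K-module induced from the trivial module of the abelian group Γ×⟨ℓ⟩. As in Lemma 4,

$$U=\Bigl(\bigoplus_{\delta\in\Xi}\delta\otimes\tilde P\Bigr)\oplus Q,\qquad \dim Q=(m-d)|\Xi|\le|\Xi| .$$

The isomorphism classes of U and Q are stable under tensoring with Ξ.

Suppose that P(W) is a summand of Q, where W is simple and its stabilizer in Ξ has order f. Then

dim Q ≥ |Ξ|·dim P(W)/f.

By Lemma 9, this forces W = P(W) and dim W = f. Then ℓ is scalar on W, which contradicts tr(ℓ|_W) = 0. Hence Q = 0.

*Excluding larger composition factors.* Suppose that P̃ has a composition factor V of dimension v ≥ 2. Then Σ_V ⊂ Σ° has no repetitions, so ℓ is not scalar on V. Let f be the order of the stabilizer of V in Ξ. By Lemma 9, r = v/f is an integer and r ≥ 2.

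Frobenius reciprocity gives

$$\sum_{\delta\in\Xi}\dim\operatorname{Hom}_K(\tilde P\otimes V,\delta^{-1}\otimes V)=\dim\operatorname{Hom}_K(U\otimes V,V)=\dim\operatorname{End}_{\Gamma\times\langle\ell\rangle}(V)\ge v .$$

So the projective module P̃⊗V has at least r summands of the form δ⊗P(V).

Since V is not projective, (F4) shows that the spectrum of each such summand contains Σ_V + ωΣ_V. The spectrum of P̃⊗V is Σ_V + ωΣ_V + Σ°·Σ_V. Therefore, as multisets,

$$\Sigma^\circ\cdot\Sigma_V\ \supseteq\ (r-1)\,(\Sigma_V+\omega\Sigma_V). \tag{11}$$

This contradicts alternative 1 of Lemma 10.

In alternative 2, (11) says that each element of Σ_V occurs at least 2(r−1) times in Σ°·Σ_V. Each of ρ and ρ² occurs there at most once. So Σ_V ⊂ {−1, ±i}. Then v is prime, and r = v. But each element of Σ_V now occurs exactly v−1 times in Σ°·Σ_V, which is less than 2(v−1).

This contradiction proves (∗) and completes the proof of Theorem 2. ∎

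## 6. Proof of Theorem 3

Let i = √−1. Consider generators z^{±1}, p, w, y, and put C = (z+z⁻¹)/2 and D = (z−z⁻¹)/2. Define H_∞ by the relations

$$p^2=1,\quad pz=zp,\quad pw=wp,\quad py=-yp,\quad wz=z^{-1}w,\quad yz=z^{-1}y,$$

$$wy=i\,yw,\qquad w^2=pC,\qquad y^2=-i\,pD .$$

**Basis.** The elements pC and pD commute with z and p. The element pC commutes with w and anticommutes with y. The element pD commutes with y and anticommutes with w. These facts resolve the nontrivial overlaps in the diamond lemma. So H_∞ is free over 𝕜[z^{±1}] with basis pᵃwᵇyᶜ, where a, b, c ∈ {0,1}.

**Coproduct.** Make z and p group-like, and put

$$\Delta w=w\otimes w+yp\otimes y,\qquad \Delta y=y\otimes w+wp\otimes y,\qquad \varepsilon(w)=1,\quad \varepsilon(y)=0 .$$

The first line of relations is clearly preserved. In the two squares the cross terms cancel, leaving

$$(\Delta w)^2=w^2\otimes w^2-y^2\otimes y^2=(p\otimes p)(C\otimes C+D\otimes D)=\Delta(pC),$$

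$$(\Delta y)^2=y^2\otimes w^2+w^2\otimes y^2=-i(p\otimes p)(D\otimes C+C\otimes D)=\Delta(-ipD).$$

Both Δw·Δy and i Δy·Δw equal

$$wy\otimes w^2+pw^2\otimes wy-py^2\otimes yw+yw\otimes y^2 .$$

So Δ is an algebra map. It is coassociative and counital, because on the entries of

$$T=\begin{pmatrix}w&yp\\ y&wp\end{pmatrix}$$

it is the matrix coproduct.

**Antipode.** Put S(z) = z⁻¹, S(p) = p, S(w) = zpw and S(y) = −izy. Then

S(w)² = w², S(y)² = −y², S(y)S(w) = ipyw = iS(w)S(y).

So S extends to an algebra anti-endomorphism, and

$$S(T)=z\begin{pmatrix}pw&-ipy\\ -iy&w\end{pmatrix}.$$

Direct multiplication gives S(T)T = z(C−D)I = I and TS(T) = z⁻¹(C+D)I = I. Thus H_∞ is a Hopf algebra. The map S² fixes z and p, and

$$S^2(w)=z^2w,\qquad S^2(y)=-z^2y. \tag{12}$$

**Part 2.** H_∞ is a finite module over the central subalgebra 𝕜[C]. So it is affine, noetherian and PI. By (12), S has infinite order.

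**Part 1.** For odd N, the normal element z^N − 1 generates a Hopf ideal. The quotient H_N has dimension 8N. By (12), S² has order 2N on H_N. No odd power of S is the identity, since H_N is noncommutative. Hence ord(S) = 4N. ∎
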